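\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\OO{{\mathcal O}}
\def\one{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Zeros of entire solutions of linear $q$-difference equations: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an asymptotic formula for the $n$-th zero of an arbitrary transcendental entire solution of a linear $q$-difference equation with polynomial coefficients. This removes the hypothesis on the characteristic roots from a theorem of Bergweiler. We obtain a necessary and sufficient condition for the zeros to be asymptotic to finitely many geometric progressions, and we find all progressions that remain when it fails. For equations of order two the zeros always follow finitely many periodically modulated progressions. For order three even almost periodic modulation need not suffice.
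\end{abstract}

\section{Introduction and main results}\label{intro}
We study the zeros of entire functions $f$ satisfying
\begin{equation}\label{eq}
\sum_{j=0}^m a_j(z)f(q^jz)=b(z),
\end{equation}
where $0<|q|<1$, and $b$ and $a_j(z)=\sum_k a_{j,k}z^k$ are polynomials with $a_0\not\equiv0$. Zeros are counted with multiplicity. A \emph{geometric progression} is a sequence $(Ac^n)$ with $A\neq0$ and $|c|>1$. We call the zeros \emph{asymptotic to} finitely many given sequences if all but finitely many of them can be arranged in sequences asymptotic to the given ones.

Bergweiler and Hayman~\cite{BH} showed that the zeros are asymptotic to finitely many geometric progressions under a condition on the degrees of the $a_j$. They also found an equation of order two for which this conclusion is false. Bergweiler~\cite{B} replaced their condition by a weaker arithmetic one, and his theorem appears to be the most general one known. We describe the zeros without any such condition and decide exactly when geometric progressions occur.

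Put $d(j):=\deg a_j$. The Newton--Puiseux diagram of~\eqref{eq} is the convex hull of the quadrants $\{(x,y)\colon x\ge j,\ y\le d(j)\}$. Let $f(z)=\sum_{n\ge0}\alpha_nz^n$ be a transcendental entire solution. By~\cite[Theorem~1.2]{BIY} (compare~\cite{R}), the diagram has a side of slope $\sigma>0$ for which the maximum modulus of $f$ satisfies
\begin{equation}\label{growth}
\log M(r,f)\sim\frac{\sigma}{-2\log|q|}(\log r)^2 .
\end{equation}
Let $I$ consist of those $j$ for which $(j,d(j))$ is on this side. With $j':=\min I$ and $j'':=\max I$ we put $M:=d(j'')-d(j')$ and $N:=j''-j'$. We fix $\rho$ with $\rho^{2M}=q$ and put $p:=\rho^N$. Thus $p^2$ is a value of $q^{1/\sigma}$. The \emph{characteristic polynomial} of the side is
\begin{equation}\label{P}
P(\lambda):=\sum_{j\in I}a_{j,d(j)}\,p^{d(j)^2}q^{-jd(j)}\,\lambda^{d(j'')-d(j)} .
\end{equation}
It has degree $M$, and $P(0)\ne0$. The next two results are~\cite[Theorems~1.1 and~1.2]{B}. (The coefficients of $P$ appear in reverse order there; see Remark~\ref{order}.)

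\begin{thmA}
There are $0<\delta<\mu$ such that
\begin{equation}\label{coeff}
\alpha_np^{-n^2}=\sum_{P(\lambda)=0,\ |\lambda|=\mu}Q_\lambda(n)\lambda^n+\OO(\delta^n),
\end{equation}
where the $Q_\lambda$ are polynomials, not all zero, and $\deg Q_\lambda$ is less than the multiplicity of $\lambda$. One may take any $\delta<\mu$ that exceeds $|\rho|^2\mu$ and the moduli of the roots of $P$ in $|\lambda|<\mu$.
\end{thmA}

\begin{thmB}
Suppose that for some $l\in\N$ all roots of $P$ of modulus $\mu$ have the same $lM$-th power. Then the zeros of $f$ form $lM$ sequences $z_{n,\nu}\sim A_\nu q^{-lNn}$. If these roots are simple, the relative error is $\OO((\delta/\mu)^n)$.
\end{thmB}

Let $\kappa:=\max\deg Q_\lambda$. We call the roots with $\deg Q_\lambda=\kappa$ \emph{dominant}, denote them by $\lambda_1,\dots,\lambda_s$, and write $\gamma_j$ for the leading coefficient of $Q_{\lambda_j}$. For any $\delta<\mu$ for which~\eqref{coeff} holds we put
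\[
\varepsilon_n:=(\delta/\mu)^n\quad\text{if }\kappa=0,\qquad \varepsilon_n:=1/n\quad\text{if }\kappa\ge1 .
\]
Let $\T$ be the unit circle and let $G$ be the closed subgroup of $\T^s$ generated by
\[
\omega:=(1,\lambda_2/\lambda_1,\dots,\lambda_s/\lambda_1).
\]
Its identity is denoted by $\one$ and its normalized Haar measure by $dt$. For $t\in G$ and $w\in\C^*:=\C\setminus\{0\}$ define
\begin{equation}\label{Ft}
F_t(w):=\sum_{j=1}^s\gamma_jt_j\,\theta(\lambda_jw),\qquad\text{where}\quad
\theta(w)=\theta(w,p):=\sum_{n\in\Z}p^{n^2}w^n .
\end{equation}
We abbreviate $F_\one$ to $F$. Let $h$ be the largest multiplicity of a zero of any $F_t$.

\begin{theorem}\label{T1}
Let $f$ be any transcendental entire solution of~\eqref{eq}. Then there is a function $\Phi\colon G\to\C^*$ with $F_t(\Phi(t))=0$ such that the zeros of $f$ can be listed as $z_1,z_2,\dots$ with
\begin{equation}\label{main}
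z_n=p^{-2n}\left(\Phi(\omega^n)+\OO\big(\varepsilon_n^{1/h}\big)\right).
\end{equation}
The modulus of $\Phi$ is continuous, and $\Phi$ is real analytic on an open set of full measure. Moreover, $h\le\min\{|G|,2s-1\}$, and $h\le s$ if $p$ is real.
\end{theorem}

The function $\Phi$ is constructed explicitly in Lemma~\ref{label}. The exponent $1/h$ cannot be improved, and the bound $h\le s$ is attained for every $s$; see Example~\ref{ex1}. If $0<q<1$, we may of course choose $p$ real. For non-real $p$ the bound $2s-1$ is attained when $s=2$; see Example~\ref{ex2}. We do not know whether it is attained when $s\ge3$.

That multiplicities govern the error in the situation of Theorem~B, for simple roots, was observed in~\cite{BH} and~\cite[Remark~4.2]{B}. The bounds in terms of $s$ show that the exponent does not deteriorate as $l$ grows. For multiple roots Theorem~B contains no rate.

We next determine the geometric progressions among the zeros. Call two dominant roots \emph{equivalent} if their quotient is a root of unity. Collecting the terms of $F$ by equivalence classes we write
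\[
F=U_1+\dots+U_J .
\]
Let $L$ be the least positive integer such that equivalent roots have the same $L$-th power. Let $\chi(w):=\min_\ell\ord_wU_\ell$, where $\ord_w$ is the order of vanishing at $w$. Let $A_1,\dots,A_{L_0}$ be the common zeros $w$ of the $U_\ell$ in $1<|w|\le|p|^{-2L}$, each repeated $\chi(w)$ times.

\begin{theorem}\label{T2}
The zeros of a transcendental entire solution $f$ are asymptotic to finitely many geometric progressions if and only if all quotients of dominant roots are roots of unity, that is, $J=1$.

More precisely, $L_0\le L$, with equality if and only if $J=1$, and the following hold.
\begin{itemize}
\item[\rm(i)] The sequence $(z_n)$ contains $L_0$ disjoint subsequences
\[
z_{n,\nu}=A_\nu p^{-2Ln}\left(1+\OO\big(\varepsilon_{Ln}^{1/h}\big)\right),\qquad 1\le\nu\le L_0 .
\]
Their indices form a set of density $L_0/L$, which is cofinite if $J=1$.
\item[\rm(ii)] Let $\Sigma$ be any finite union of geometric progressions. If $S\subset\N$ and $\dist(z_n,\Sigma)=o(|z_n|)$ as $n\to\infty$ in $S$, then $S$ has upper density at most $L_0/L$.
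\item[\rm(iii)] For a geometric progression $(Ac^n)$, there are zeros $\zeta_n\sim Ac^n$ of $f$ if and only if $\chi(Ac^n)\ge1$ for all $n$. In this case some positive power of $c$ is an integral power of~$q$.
\end{itemize}
\end{theorem}

Under the hypothesis of Theorem~B we have $J=1$, and $L=|G|$ divides $lM$. Since $h\le L$, that theorem is contained in~(i). In general, $L_0/L$ can be any rational number in $[0,1]$; see Example~\ref{ex3}.

For an individual solution the hypothesis of Theorem~B is not necessary, as $\alpha_n=p^{n^2}(n+e^{in})$ shows. It is, however, the exact condition if all solutions and all right-hand sides are considered. This was known for a special family of order two~\cite[Section~5]{B}.

\begin{theorem}\label{T3}
Fix $a_0,\dots,a_m$ and a side of the diagram of slope $\sigma>0$. Every choice of $\mu$ and of polynomials $Q_\lambda$ allowed by Theorem~A is realized by an entire solution of~\eqref{eq} with growth~\eqref{growth}, for a suitable polynomial $b$. Consequently the following are equivalent.
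\begin{itemize}
\item[\rm(i)] For every polynomial $b$, the zeros of every entire solution with growth~\eqref{growth} are asymptotic to finitely many geometric progressions.
\item[\rm(ii)] The quotient of any two roots of $P$ of equal modulus is a root of unity.
\end{itemize}
\end{theorem}

The function $\Phi$ may have jumps. One might hope to remove them by splitting the zeros into finitely many sequences, so that Theorem~B would hold for all solutions once the constants $A_\nu$ are allowed to oscillate. We call $(A(n)c^n)$, where $|c|>1$, a \emph{periodically modulated progression} if $A\colon\R\to\C^*$ is continuous and periodic. We call it \emph{almost periodically modulated} if $A\colon\Z\to\C$ is almost periodic in the sense of Bohr and $\inf|A|>0$.

\begin{theorem}\label{T4}
{\rm(i)} If $\dim G\le1$, and in particular if $m\le2$, then the zeros of $f$ are asymptotic to finitely many periodically modulated progressions.

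{\rm(ii)} For every $q$ there is an equation with $m=3$ and a solution with $\dim G=2$ whose zeros are not asymptotic to finitely many almost periodically modulated progressions.
\end{theorem}

In contrast to Theorem~\ref{T2}(iii), the ratios $c$ in~(i) may be irrational powers of $q$; see Example~\ref{ex4}.

Our method also gives the limit distribution of the zeros, and it identifies the term $\OO(1)$ in the growth formula of~\cite[Theorem~1.3]{B}.

\begin{theorem}\label{T5}
Let $f$ be a transcendental entire solution of~\eqref{eq}. The images of its non-zero zeros in $\C^*/p^{2\Z}$ are equidistributed with respect to the probability measure whose lift to $\C^*$ is
\[
\frac1{2\pi}\,\Delta\int_G\log|F_t(w)|\,dt .
\]
Furthermore, there is a continuous almost periodic function $\psi$ such that
\[
\log M(r,f)=\frac{\sigma}{-2\log|q|}(\log\mu r)^2+\kappa\log\log r+\psi(\log r)+o(1).
\]
\end{theorem}

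The idea of comparing $f$ with a bilateral series comes from~\cite{BH,B}. There the series is a product of theta functions, so that its zeros are known. This is no longer the case here, and we work instead with the compact family $(F_t)$. Passing to such a family and averaging $\log|F_t|$ are classical devices for almost periodic functions; see Jessen and Tornehave~\cite{JT}. For the distribution of the zeros of faster growing power series with almost periodic or pseudo-random multipliers, see~\cite[Chapter~VI]{L} and~\cite{BBS}.

\section{Proof of Theorem~\ref{T1}}\label{S2}
We use Jacobi's product formula
\begin{equation}\label{jacobi}
\theta(w)=\prod_{n=1}^\infty(1-p^{2n})(1+p^{2n-1}w)(1+p^{2n-1}/w)
\end{equation}
and the identity $\theta(p^{-2n}w)=p^{-n^2}w^n\theta(w)$. The latter gives
\begin{equation}\label{shift}
F_t(p^{-2n}w)=p^{-n^2}(\lambda_1w)^nF_{t\omega^n}(w)\qquad(n\in\Z).
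\end{equation}

\begin{lemma}\label{indep}
For $w_0\in\C^*$ and $\beta_1,\dots,\beta_s\in\C$, the entire functions $g_j(x):=e^{\beta_jx}\theta(\lambda_jw_0e^x)$ are linearly independent. In particular, $F_t\not\equiv0$ and $U_\ell\not\equiv0$.
\end{lemma}

\begin{proof}
Choose $\tau$ with $e^\tau=p^{-2}$. Then $g_j$ is an eigenvector of both linear operators $g(x)\mapsto g(x+2\pi i)$ and $g(x)\mapsto pe^{-x}g(x+\tau)$, with eigenvalues $e^{2\pi i\beta_j}$ and $\lambda_jw_0e^{\beta_j\tau}$. If these pairs of eigenvalues agree for $j$ and $k$, then $n:=\beta_j-\beta_k\in\Z$ and $\lambda_k=p^{-2n}\lambda_j$. As $|\lambda_j|=|\lambda_k|$, this forces $n=0$ and $j=k$. Joint eigenvectors with different pairs of eigenvalues are independent.
\end{proof}

For $g\not\equiv0$ holomorphic in $\C^*$ put
\[
\ind(r,g):=\lim_{r'\downarrow r}\frac1{2\pi i}\int_{|w|=r'}\frac{g'(w)}{g(w)}\,dw .
\]
Thus $\ind(r_2,g)-\ind(r_1,g)$ counts the zeros in $r_1<|w|\le r_2$. In particular, for $l\in\N$ and a constant $C$,
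\begin{equation}\label{count}
g(p^{-2l}w)=Cw^kg(w)\ \Longrightarrow\ g\text{ has $k$ zeros in }r<|w|\le|p|^{-2l}r .
\end{equation}

The last part of the following proof is a classical count of sign changes. Related bounds for multiple zeros of sums of Gaussians can be found in~\cite{GRS}.

\begin{lemma}\label{mult}
We have $h\le\min\{|G|,2s-1\}$. If $p$ is real, then $h\le s$.
\end{lemma}

\begin{proof}
Let $w_0$ be a zero of $F_t$ of multiplicity $k$. If $G$ is finite, then~\eqref{shift} with $n=|G|$ and~\eqref{count} give $k\le|G|$.

Put $\theta_j(w):=\theta(\lambda_jw)$ and $D:=w\,d/dw$. The Wronskian
\[
W:=\det\left(D^{l-1}\theta_j\right)_{1\le l,j\le s}
\]
does not vanish identically, by Lemma~\ref{indep}. Since
$(D^l\theta_j)(p^{-2}w)=p^{-1}\lambda_jw\,((D+1)^l\theta_j)(w)$,
row operations give $W(p^{-2}w)=Cw^sW(w)$. Hence $\ord_{w_0}W\le s$ by~\eqref{count}. Replacing $\theta_1$ by $F_t$ multiplies $W$ by a non-zero constant and shows that $\ord_{w_0}W\ge k-s+1$. Thus $k\le2s-1$.

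Now let $p$ be real and suppose that $k>s$. As $\theta(w,-p)=\theta(-w,p)$, we may assume $p=e^{-\tau}$ with $\tau>0$. Write $\lambda_jw_0=e^{2\tau\beta+i\varphi_j}$ with $\beta,\varphi_j\in\R$, and let $c_j:=C\gamma_jt_je^{i\beta\varphi_j}$ with a constant $C$. For $u>0$ we define $H$ by the first line of
\begin{equation}\label{poisson}
\begin{aligned}
H(x,u)&=\sum_{j=1}^sc_j\sum_{n\in\Z}e^{-u(n-\beta)^2+i(n-\beta)(x+\varphi_j)}\\
&=\sqrt{\frac\pi u}\,\sum_{j=1}^sc_j\sum_{l\in\Z}e^{2\pi i\beta l}e^{-(x+\varphi_j+2\pi l)^2/(4u)} ;
\end{aligned}
\end{equation}
the second line is Poisson's summation formula. We have $H_u=H_{xx}$ and $H(x+2\pi,u)=e^{-2\pi i\beta}H(x,u)$. Since $H(x,\tau)=Ce^{-\tau\beta^2-i\beta x}F_t(w_0e^{ix})$, we can choose $C$ so that $H(x,\tau)=x^k+\OO(x^{k+1})$. Taylor expansion at $(0,\tau)$ then gives
\[
\lim_{\epsilon\to0}\epsilon^{-k}H(\epsilon\xi,\tau-\epsilon^2)=\sum_{0\le l\le k/2}\frac{(-1)^lk!}{l!\,(k-2l)!}\,\xi^{k-2l}.
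\]
This is the $k$-th Hermite polynomial at $\xi/2$, which has $k$ simple real zeros.

Choose $\vartheta>0$ so small that $k(1-4\vartheta/\pi)>s$. By the above there are $u>0$ and $-\pi<x_0<\dots<x_k<\pi$ such that the numbers $(-1)^{k-j}H(x_j,u)$ are non-zero and have arguments in $(-\vartheta,\vartheta)$. Let $E:=\{\phi\in\R\colon|\cos\phi|\ge\sin2\vartheta\}$. For $\phi\in E$ the numbers $\re(e^{i\phi}H(x_j,u))$ alternate in sign and have modulus at least $\eta:=\sin\vartheta\cdot\min_j|H(x_j,u)|$.

Let $n\in\N$. By averaging over $\phi$ we find $\phi$ such that $\phi-2\pi\beta l\in E$ for at least $(1-4\vartheta/\pi)n$ of the integers $1\le l\le n$. Restrict the last sum in~\eqref{poisson} to $-n-l_0\le l\le l_0$. For a suitable $l_0$ independent of $n$, this changes $H(\cdot,u)$ by less than $\eta$ on $[0,2\pi(n+1)]$. So the real part of $e^{i\phi}$ times the truncated sum has at least $k(1-4\vartheta/\pi)n$ sign changes. But it equals $e^{-x^2/(4u)}$ times a real linear combination of at most $s(n+2l_0+1)$ real exponentials, and by Rolle's theorem it has fewer sign changes than terms. This is a contradiction for large~$n$.
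\end{proof}

We record how the zeros of $F_t$ depend on $t$. Let $t_0\in G$, and let $\Omega$ be a disk or an annulus with compact closure in $\C^*$ such that $F_{t_0}$ has $k$ zeros in $\Omega$ and none on $\partial\Omega$. For $t$ in a small connected neighborhood $V$ of $t_0$, the function $F_t$ also has $k$ zeros $\zeta_j(t)$ in $\Omega$, and as an unordered tuple they vary continuously. The minimum principle, applied to $F_t(w)/\prod_j(w-\zeta_j(t))$, gives $c>0$ with
\begin{equation}\label{lower}
|F_t(w)|\ge c\prod_{j=1}^k|w-\zeta_j(t)|\qquad(t\in V,\ w\in\Omega).
\end{equation}
The power sums $\sum_j\zeta_j(t)^l$ are contour integrals over $\partial\Omega$ and hence real analytic in $t$. The number of distinct $\zeta_j(t)$ is the rank of the matrix $(\sum_j\zeta_j(t)^{l+l'})_{0\le l,l'<k}$. Therefore:
\begin{itemize}
\item[$(*)$] Outside the zero set of a real analytic function $\not\equiv0$ on $V$, the number of distinct zeros in $\Omega$ is maximal. There the zeros have locally constant multiplicities and are locally real analytic functions of $t$.
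\end{itemize}
Indeed, no zero can split where this number is maximal, and the implicit function theorem applies to the appropriate derivative of $F_t$.

\begin{lemma}\label{label}
There is a function $\Phi\colon G\to\C^*$, with the regularity stated in Theorem~\ref{T1}, such that for each $t\in G$ the zeros of $F_t$ are
\[
w_n(t)=p^{-2n}\Phi(t\omega^n)\qquad(n\in\Z).
\]
Here $|w_n(t)|\le r$ if and only if $n\le\ind(r,F_t)$.
\end{lemma}

\begin{proof}
The integer $\ind(r,F_t)$ is non-decreasing in $r$, and it is constant for $t$ near $t_0$ if $F_{t_0}$ has no zero of modulus $r$. So $\ind(1,F_t)$ is locally bounded, and thus bounded, on $G$. By~\eqref{shift},
\begin{equation}\label{ind}
\ind(|p|^{-2n}r,F_t)=n+\ind(r,F_{t\omega^n}).
\end{equation}
Hence $\ind(r,F_t)$ tends to $\infty$ as $r\to\infty$ and to $-\infty$ as $r\to0$. We may therefore define
\[
R_n(t):=\min\{r>0\colon\ind(r,F_t)\ge n\}.
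\]
Considering zero-free circles on either side of $|w|=R_n(t_0)$ we see that $R_n$ is continuous.

If $F_t$ has zeros of modulus $r$, then the $n$ with $R_n(t)=r$ form a block $\{l,\dots,l'\}$ whose length is the number of these zeros. We name the zeros $w_l(t),\dots,w_{l'}(t)$ in such a way that $\arg(p^{2l}w_n(t))\in[0,2\pi)$ is non-decreasing in $n$. By~\eqref{shift} and~\eqref{ind}, this rule satisfies $w_{n+k}(t)=p^{-2n}w_k(t\omega^n)$. We put $\Phi:=w_0$, so that $|\Phi|=R_0$.

For the analyticity, apply $(*)$ to an annulus $\Omega$ about the circle $|w|=R_0(t_0)$. Consider a connected open subset of $V$ on which the $\zeta_j$ are real analytic and have constant multiplicities. Each of the functions $|\zeta_j|^2-|\zeta_{j'}|^2$ and $\im(p^{2l}\zeta_j)$, where $-k<l\le0$, vanishes there either identically or only on a null set. Off these null sets, our rule locally selects the same $\zeta_j$ as $w_0$.
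\end{proof}

\begin{lemma}\label{limit}
Suppose that the coefficients of $f$ satisfy~\eqref{coeff}. Then, uniformly on compact subsets of $\C^*$,
\[
f_n(w):=p^{n^2}n^{-\kappa}(\lambda_1w)^{-n}f(p^{-2n}w)=F_{\omega^n}(w)+\OO(\varepsilon_n).
\]
\end{lemma}

\begin{proof}
Put $y(l):=\alpha_lp^{-l^2}$ for $l\ge0$ and $y(l):=0$ for $l<0$. Since $\delta<\mu$, the estimate $|y(l)-\sum Q_\lambda(l)\lambda^l|\le C\delta^l$ holds for all $l\in\Z$. The number $n^{-\kappa}Q_\lambda(n+k)$ differs from the coefficient of $x^\kappa$ in $Q_\lambda(x)$ by at most $C(1+|k|)^\kappa/n$, and equals it if $\kappa=0$. The coefficient of $w^k$ in $f_n-F_{\omega^n}$ is
\[
p^{k^2}\lambda_1^{-n}\Big(n^{-\kappa}y(n+k)-\sum_{j=1}^s\gamma_j\lambda_j^{n+k}\Big).
\]
Its modulus is thus at most $C'\varepsilon_n|p|^{k^2}\big(\delta^k+(1+|k|)^\kappa\mu^k\big)$. Now sum over $k\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
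Only~\eqref{main} remains to be shown. Let $w_n:=p^{-2n}\Phi(\omega^n)$ be the zeros of $F$. The numbers $|p^{2n}w_n|$ lie between two positive constants. Put $K:=\{w\colon1\le|w|\le|p|^{-2}\}$. We cover $G\times K$ by finitely many sets $V\times\Omega$ for which~\eqref{lower} holds with $k\le h$. This gives $c_1>0$ with
\begin{equation}\label{loj}
|F_t(w)|\ge c_1\min\{1,\dist(w,F_t^{-1}(0))\}^h\qquad(t\in G,\ w\in K).
\end{equation}

Let $D_k$, $k\in\N$, be the open disk about $w_k$ of radius $C\varepsilon_k^{1/h}|p|^{-2k}$, where $C$ is a large constant. Suppose that $z=p^{-2n}w$ lies in none of these disks, where $w\in K$ and $n$ is large. The zeros of $F_{\omega^n}$ are the points $p^{2n}w_k$. If $|w-p^{2n}w_k|\le1/2$, then $|k-n|$ is bounded, and so
\[
|w-p^{2n}w_k|\ge C\varepsilon_k^{1/h}|p|^{2n-2k}\ge c_2C\varepsilon_n^{1/h}
\]
with $c_2>0$ independent of $C$. By~\eqref{loj} we get $|F_{\omega^n}(w)|\ge c_1(c_2C)^h\varepsilon_n$. In view of Lemma~\ref{limit} we can fix $C$ so that this exceeds $|f_n(w)-F_{\omega^n}(w)|$. Since $f(z)/F(z)=n^\kappa f_n(w)/F_{\omega^n}(w)$, we conclude that
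\begin{equation}\label{re}
\re\frac{f(z)}{F(z)}>0\qquad\text{for all large }z\notin\bigcup_kD_k .
\end{equation}

For large $r$, the annulus $r/2\le|z|\le2r$ meets a bounded number of the disks, and their radii are $o(r)$. This has two consequences. First, for large $n$ the component of $\bigcup D_k$ containing $w_n$ consists of disks with $k=n+\OO(1)$, so that its diameter is $\OO(\varepsilon_n^{1/h}|p|^{-2n})$. Second, there are arbitrarily large circles $|z|=r$ that meet no disk.

Fix a sufficiently large such circle. By~\eqref{re} we have $\ind(r,f)=\ind(r,F)=:n_0$. So $f$ has $n_0$ zeros inside the circle, and we call them $z_1,\dots,z_{n_0}$. The zeros of $F$ outside are the $w_n$ with $n>n_0$. By~\eqref{re} and the argument principle, all zeros of $f$ outside the circle lie in $\bigcup D_k$, and each component there contains equally many zeros of $f$ and of $F$. Pairing them within each component defines $z_n$ for $n>n_0$ and proves~\eqref{main}.
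\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S3}
Let $\Lambda_\ell$ be the common $L$-th power of the roots that occur in $U_\ell$. Then
\begin{equation}\label{U}
U_\ell(p^{-2Ln}w)=p^{-L^2n^2}\Lambda_\ell^nw^{Ln}U_\ell(w)\qquad(n\in\Z).
\end{equation}
In particular, $\chi(p^{2L}w)=\chi(w)$. The $\Lambda_\ell$ have equal moduli, and $\Lambda_\ell/\Lambda_{\ell'}$ is not a root of unity for $\ell\neq\ell'$.

Let $X$ be the quotient of $\C^*\times G$ by the subgroup generated by $(p^2,\omega)$, and write $[w,t]$ for the class of $(w,t)$. This is a compact abelian Lie group. By~\eqref{shift}, the sets
\[
Z_k:=\{[w,t]\in X\colon\ord_wF_t\ge k\}
\]
are well defined. They are closed and real analytic.

\begin{lemma}\label{hurwitz}
Let $v_n\to\infty$, and suppose that $f$ has at least $k$ zeros at distance $o(|v_n|)$ from $v_n$. Then every limit point of the sequence $[v_n,\one]$ lies in $Z_k$.
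\end{lemma}

\begin{proof}
Write $v_n=p^{-2l_n}v_n'$ with $1\le|v_n'|\le|p|^{-2}$, so that $[v_n,\one]=[v_n',\omega^{l_n}]$. Every limit point arises from a subsequence along which $v_n'\to w$ and $\omega^{l_n}\to t$. Then $f_{l_n}\to F_t$ by Lemma~\ref{limit}, and $k$ zeros of $f_{l_n}$ tend to $w$. Hurwitz's theorem gives $\ord_wF_t\ge k$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{rigid}
Let $(Ac^n)$ be a geometric progression, $k\in\N$ and $S\subset\N$. Suppose that for $n\in S$ we have $\chi(Ac^n)<k$, while $f$ has at least $k$ zeros at distance $o(|c|^n)$ from $Ac^n$. Then $S$ has density zero.
\end{lemma}

\begin{proof}
Put $x_n:=[Ac^n,\one]$. Let $Y$ be the identity component of the closed subgroup of $X$ generated by $[c,\one]$, and let $a$ be its index in that subgroup. Then $Y$ is a torus, possibly a point, and the powers of $[c^a,\one]$ are dense in it. By Weyl's theorem, each sequence $(x_{n_0+an})_{n\ge0}$ is equidistributed in the coset $x_{n_0}Y$.

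Suppose that $S$ has positive upper density. Then so does $S\cap(n_0+a\Z)$ for some $n_0\in S$. By Lemma~\ref{hurwitz} and equidistribution, the measures of the closed neighborhoods of $Z_k\cap x_{n_0}Y$ in $x_{n_0}Y$ have a positive lower bound. So this set has positive measure. As it is real analytic and $Y$ is connected,
\begin{equation}\label{coset}
x_{n_0}Y\subset Z_k .
\end{equation}

Put $w_0:=Ac^{n_0}$. Every element of $Y$ lies on a one-parameter subgroup
\[
u\mapsto\big[e^{\xi u},(e^{i\beta_1u},\dots,e^{i\beta_su})\big]
\]
of $Y$, with $\xi\in\C$ and $\beta_j\in\R$. By~\eqref{coset},
\[
\sum_{j=1}^s\gamma_je^{i\beta_ju}\,\theta(\lambda_jw_0e^{\xi u})=0
\]
for all real $u$, and hence for all complex $u$. If $\xi\ne0$, the substitution $x=\xi u$ contradicts Lemma~\ref{indep}. Thus every element of $Y$ has the form $[1,t]$. Applied to $[c^a,\one]$, this gives $c^a=p^{-2l}$ for some $l\in\N$.

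By~\eqref{coset} again, $F$ vanishes to order at least $k$ at all points $p^{-2lLn}w_0$. According to~\eqref{U} this means that
\[
\ord_{w_0}\sum_{\ell=1}^J\Lambda_\ell^{ln}U_\ell\ge k\qquad(n\in\Z).
\]
The numbers $\Lambda_\ell^l$ are distinct. Using $n=0,\dots,J-1$ and inverting a Vandermonde matrix, we obtain $\chi(w_0)\ge k$. This contradicts $n_0\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By~\eqref{count} and~\eqref{U}, each $U_\ell$ has $L$ zeros in $1<|w|\le|p|^{-2L}$. So $L_0\le L$, with equality if $J=1$. If $J\ge2$ and $L_0=L$, then $U_1/U_2$ is holomorphic and zero-free in $\C^*$. It is multiplied by $\Lambda_1/\Lambda_2\in\T$ under $w\mapsto p^{-2L}w$. Hence it is bounded and so constant. This gives the contradiction $\Lambda_1=\Lambda_2$.

(i) Since $\ord_wF\ge\chi(w)$, we can write $A_\nu p^{-2Ln}=w_{l(n,\nu)}$ with an injective map $(n,\nu)\mapsto l(n,\nu)$ from $\Z\times\{1,\dots,L_0\}$ to $\Z$. If $J=1$, then $\ord_wF=\chi(w)$ and the map is bijective. Comparing moduli gives $l(n,\nu)=Ln+\OO(1)$. Now~(i) follows from~\eqref{main}.

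(ii) For $n\in S$ let $v_n\in\Sigma$ be a point nearest to $z_n$. For $v\in\Sigma$ let $k(v)$ be the number of $n\in S$ with $v_n=v$. As $v_n\sim z_n$, it follows from~\eqref{main} that $k(v)$ is bounded and $|v_n|\le C|p|^{-2n}$. Apply Lemma~\ref{rigid} to each progression in $\Sigma$ and each positive value of $k(v)$. We find that $k(v)\le\chi(v)$ for all but $o(n)$ of the points $v\in\Sigma$ with $|v|\le C|p|^{-2n}$. Therefore
\[
|S\cap[1,n]|\le\sum_{1<|v|\le C|p|^{-2n}}\chi(v)+o(n)=\frac{L_0}L\,n+o(n).
\]

(iii) If $\chi(Ac^n)\ge1$ for all $n$, then the points $Ac^n$ are zeros of $F$, and~\eqref{main} provides the $\zeta_n$. Conversely, let $\zeta_n\sim Ac^n$ be zeros of $f$. By Lemma~\ref{rigid} with $k=1$ we have $\chi(Ac^n)\ge1$ for a set of $n$ of density one. Two of these points lie in the same set $A_\nu p^{2L\Z}$, and so $c^a\in p^{2L\Z}$ for some $a\in\N$. Hence $\chi(Ac^n)$ is periodic in $n$, and thus always positive. Moreover $c^{aM}\in q^\Z$, because $p^{2M}=q^N$.

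The first assertion of the theorem follows from~(i) and~(ii).
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S4}
We need an existence theorem of Perron type; compare~\cite{Pe,BL}. The extreme coefficients of our recurrence may tend to zero, so we run the usual perturbation argument on two-sided sequences, where this causes no difficulty.

\begin{proof}[Proof of Theorem~\ref{T3}]
We look for $f$ in the form
\begin{equation}\label{fy}
f(z)=\sum_{n=0}^\infty p^{n^2}y(n)z^n .
\end{equation}
For $n\ge d:=\max_jd(j)$, the coefficient of $z^n$ on the left of~\eqref{eq} is
\[
p^{n^2}\sum_{j=0}^m\sum_{k=0}^da_{j,k}\,p^{k^2}q^{-jk}\rho^{2n(Mj-Nk)}y(n-k).
\]
Among the pairs with $a_{j,k}\ne0$, the integer $Mj-Nk$ is smallest precisely when $j\in I$ and $k=d(j)$. Let $E$ be the shift, $(Ey)(n)=y(n+1)$. Up to a non-zero factor depending only on $n$, the coefficient is therefore $(T_0y+T_1y)(n)$, where
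\begin{equation}\label{T}
T_0=E^{-d(j'')}P(E),\qquad(T_1y)(n)=\sum_{k=0}^d\beta_k(n)y(n-k),\qquad\beta_k(n)=\OO(|\rho|^{2n}).
\end{equation}

Take $\delta$ as in the last sentence of Theorem~A. Let $\mathcal B$ be the Banach space of all $v\colon\Z\to\C$ with $\sup_n|v(n)|\delta^{-n}<\infty$. The operator $E/\delta$ is an invertible isometry of $\mathcal B$, so the spectrum of $E$ lies on the circle $|\lambda|=\delta$. As $P$ has no root there, $T_0$ is invertible on $\mathcal B$. Redefine $\beta_k(n):=0$ for $n<n_0$. Then $T_1$ has norm $\OO(|\rho|^{2n_0})$, and $T_0+T_1$ is invertible if $n_0\ge d$ is large.

The prescribed sequence $u(n):=\sum Q_\lambda(n)\lambda^n$ satisfies $T_0u=0$. Also $T_1u\in\mathcal B$, since $\delta>|\rho|^2\mu$. Hence
\[
y:=u-(T_0+T_1)^{-1}T_1u
\]
satisfies $(T_0+T_1)y=0$ and $y(n)=u(n)+\OO(\delta^n)$. For this $y$ the function~\eqref{fy} is entire, it satisfies~\eqref{coeff}, and the left side of~\eqref{eq} is a polynomial. Lemma~\ref{limit} gives $\log M(|p|^{-2n},f)\sim-n^2\log|p|$, which implies~\eqref{growth}.

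By Theorem~\ref{T2}, (ii) implies~(i). If~(ii) fails for two roots, take $Q_\lambda=1$ for these two and $Q_\lambda=0$ for all others. The resulting solution has $J=2$, so~(i) fails by Theorem~\ref{T2}.
\end{proof}

\begin{remark}\label{order}
Conversely, let $u$ be an exponential polynomial with bases of modulus $\mu$, and suppose that~\eqref{fy} is a solution with $y(n)=u(n)+\OO(\delta^n)$. By~\eqref{T}, the exponential polynomial $T_0u$ is $o(\mu^n)$, and so $P(E)u=0$. This confirms that the bases in~\eqref{coeff} are roots of~\eqref{P}. The polynomial displayed in the arXiv version of~\cite{B} has the reciprocal roots.
\end{remark}

\begin{remark}\label{model}
Let $q=p^2$. The operator $\mathcal Sf(z):=pzf(qz)$ replaces $y(n)$ by $y(n-1)$ in~\eqref{fy}, where $y(-1)=0$. If $y(n)=\sum Q_\lambda(n)\lambda^n$ is any non-zero exponential polynomial, then $\prod(1-\lambda\mathcal S)^{1+\deg Q_\lambda}f$ is a polynomial. Thus $f$ solves an equation~\eqref{eq} of order $\sum(1+\deg Q_\lambda)$, with $\sigma=1$. All our examples are of this kind.
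\end{remark}

\section{Proof of Theorem~\ref{T4}}\label{S5}

\begin{proof}[Proof of part {\rm(i)}]
With $g:=\gcd(M,N)$, the polynomial $P$ is a polynomial of degree $g$ in $\lambda^{M/g}$. Hence $J\le g\le m$. The dimension of $G$ is the rank of the multiplicative group generated by the $\lambda_j/\lambda_1$, which is at most $J-1$. So $m\le2$ implies $\dim G\le1$. The case $\dim G=0$ is covered by Theorem~\ref{T2}.

Let $\dim G=1$, and let $u\mapsto t(u)$ be an isomorphism of $\R/\Z$ onto the identity component of $G$. Choose $a\in\N$ and $\eta\in\R$ with $\omega^a=t(\eta)$. The elements $(1,1)$ and $(p^{2a},\eta)$ generate a discrete subgroup $\Gamma\cong\Z^2$ of $\C^*\times\R$ with compact quotient. Consider
\[
\mathcal C:=\{(w,u)\in\C^*\times\R\colon F_{t(u)}(w)=0\},
\]
and give the point $(w,u)$ the weight $\ord_wF_{t(u)}$. By~\eqref{shift}, both $\mathcal C$ and the weights are $\Gamma$-invariant.

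We apply $(*)$ to a small disk about a zero. In one real variable the exceptional set in $(*)$ is discrete. So near any of its points, $\mathcal C$ consists of finitely many arcs arriving from smaller $u$ and finitely many arcs leaving towards larger $u$. The arcs are graphs over $u$, they meet only at the given point, and each has constant weight. On either side, their weights add up to the weight of the point.

It follows that the compact set $\mathcal C/\Gamma$ is a finite graph, directed by increasing $u$. Replace each edge by as many parallel edges as its weight indicates. Then the in-degree of each vertex equals its out-degree, and so the edges can be partitioned into directed cycles.

Each cycle lifts to the graph of a continuous function $\phi\colon\R\to\C^*$ with $\phi(u+u_0)=B_0\phi(u)$, for some $g_0=(B_0,u_0)\in\Gamma$ with $u_0>0$. Thus $\phi(u)=e^{\beta u}\phi_0(u)$, where $\beta\in\C$ and $\phi_0$ has period $u_0$. The translates of this graph by a set of representatives of $\Gamma/\langle g_0\rangle$ contain every lift of every edge of the cycle exactly once. Hence the zeros of $F=F_{t(0)}$, with their multiplicities, are the values at $u=0$ of all these translates, for all cycles.

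The group $\Gamma/\langle g_0\rangle$ is the product of $\Z$ and a finite group. So we can take representatives $(BB_1^n,\,u+nu_1)$ with $n\in\Z$, where $(B_1,u_1)\in\Gamma$ is fixed and $(B,u)$ runs through a finite set. The corresponding values are
\[
BB_1^n\phi(-u-nu_1)=A(n)c^n,
\]
where $c:=B_1e^{-\beta u_1}$ and $A(x):=Be^{-\beta u}\phi_0(-u-xu_1)$. The function $A$ is continuous, periodic and zero-free. We have $|c|\ne1$, because $F$ has only finitely many zeros in a compact subset of $\C^*$. Replacing $n$ by $-n$ if necessary, we achieve $|c|>1$. Since $z_n\sim w_n$ by Theorem~\ref{T1}, the proof is complete.
\end{proof}

For part~(ii) we arrange that two zeros of $F_t$ are interchanged when $t$ runs around a small loop.

\begin{proof}[Proof of part {\rm(ii)}]
Let $p^2=q$ and $\lambda_1=1$, and let $\lambda_2,\lambda_3\in\T$ be multiplicatively independent. Then $G=\{1\}\times\T^2$. For $u=(u_2,u_3)\in\R^2$ put $t(u):=(1,e^{iu_2},e^{iu_3})$.

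Let $\theta_j$ and $W$ be as in the proof of Lemma~\ref{mult}, and let $g_j:=\theta_j'/\theta_j$. The function $(g_3-g_1)/(g_1-g_2)$ has poles at the zeros of $\theta_3$, so it is not constant. We can therefore choose $w_*$ where it is finite and not real, and where $\theta_1\theta_2\theta_3$, $W$ and $g_1-g_2$ do not vanish. Put
\[
(v_1,v_2,v_3):=(g_2-g_3,\ g_3-g_1,\ g_1-g_2)(w_*),\qquad\gamma_j:=v_j/\theta_j(w_*).
\]
Then $v_2$ and $v_3$ are linearly independent over $\R$, and all $\gamma_j$ are non-zero. Let $f$ be given by~\eqref{fy} with $y(n)=\sum\gamma_j\lambda_j^n$. It solves an equation of order three, by Remark~\ref{model}. We have $F(w_*)=\sum v_j=0$ and $F'(w_*)=\sum v_jg_j(w_*)=0$, while $F''(w_*)\ne0$ since $W(w_*)\ne0$.

We claim that no continuous function $w(u)$ near $0\in\R^2$ satisfies
\begin{equation}\label{section}
w(0)=w_*\quad\text{and}\quad F_{t(u)}(w(u))=0 .
\end{equation}
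Indeed, \eqref{section} implies $F(w(u))=-i(u_2v_2+u_3v_3)+o(|u|)$. Along a small circle about $u=0$, the right side has winding number $\pm1$. The winding number of the left side is even, because $F$ is the square of a holomorphic function near $w_*$.

Now suppose that the zeros of $f$ are asymptotic to finitely many almost periodically modulated progressions. We shall construct a function satisfying~\eqref{section}. Choose $l_n\to\infty$ with $\omega^{l_n}\to\one$. By Lemma~\ref{limit} and Hurwitz's theorem, $f$ has zeros $\zeta_n\sim p^{-2l_n}w_*$. Then $[\zeta_n,\one]\to[w_*,\one]$ in $X$. Hence, for one of the modulated progressions, the set $\mathcal L$ of limit points of $[A(n)c^n,\one]$ contains $[w_*,\one]$. By Lemma~\ref{hurwitz} we have $\mathcal L\subset Z_1$.

Almost periodicity means that $A(n)=\tilde A(\tau^n)$, where $\tau$ generates a dense subgroup of a compact abelian group $H$ and $\tilde A\colon H\to\C^*$ is continuous. Let $Y$ be the closed subgroup of $H\times X$ generated by $(\tau,[c,\one])$, and define
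\[
\Psi\colon Y\to X,\qquad\Psi(k,x):=x\cdot[\tilde A(k),\one].
\]
Every tail of the sequence of positive powers of the generator is dense in $Y$. Thus $\Psi(Y)=\mathcal L$. Choose $(k_0,x_0)\in Y$ with $\Psi(k_0,x_0)=[w_*,\one]$.

Let $Y'$ be the projection of $Y$ to $X$. Consider the homomorphism of Lie groups
\[
Y'\times\C^*\to X,\qquad(x,w)\mapsto x\cdot[w,\one].
\]
Its image is compact, since $[c,\one]\in Y'$ allows us to restrict to $1\le|w|\le|c|$. The image is also dense, since it contains all $[w,\omega^n]$. So the homomorphism is onto, and hence so is its differential. Consequently the Lie algebra of $Y'$ projects onto that of $G$. There is thus a real linear map $\xi\colon\R^2\to\C$ with $x(u):=[e^{\xi(u)},t(u)]\in Y'$ for all $u$.

The homomorphism $x\colon\R^2\to Y'$ lifts to a continuous homomorphism $u\mapsto(k(u),x(u))$ into $Y$. Indeed, the character group of $Y'$ is a subgroup of that of $Y$, and the homomorphism dual to $x$ extends to the larger group because $\R^2$ is divisible. We obtain
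\[
\Psi\big(k_0k(u),x_0x(u)\big)=\left[w_*e^{\xi(u)}\frac{\tilde A(k_0k(u))}{\tilde A(k_0)},\ t(u)\right]\in Z_1 .
\]
The first entry is a continuous function satisfying~\eqref{section}, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{T5}}\label{S6}
The sequence $(\omega^n)$ is equidistributed in $G$. The function $\Phi$ is continuous almost everywhere and takes its values in a compact subset of $\C^*$. By~\eqref{main}, the images of the $z_n$ in $\C^*/p^{2\Z}$ are therefore equidistributed with respect to the image of $dt$ under $\Phi$. For a test function $\varphi$ on $\C^*$, Lemma~\ref{label} gives
\[
\frac1{2\pi}\int_{\C^*}\log|F_t|\,\Delta\varphi\,dx\,dy=\sum_{n\in\Z}\varphi\big(p^{-2n}\Phi(t\omega^n)\big).
\]
We integrate over $t$; Fubini's theorem applies by~\eqref{lower}. By the invariance of $dt$ the right side becomes $\int_G\sum_n\varphi(p^{-2n}\Phi(t))\,dt$. This is the integral of $\varphi$ against the lift of the limit measure, and the first assertion follows.

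By~\eqref{shift}, the expression
\[
\Theta([w,t]):=\log M(|w|,F_t)-\frac{(\log\mu|w|)^2}{-4\log|p|}
\]
defines a continuous function on the compact group $X$. Hence $x\mapsto\Theta([e^x,\one])$ is almost periodic. For $|p|^{-2n}\le r\le|p|^{-2n-2}$, Lemma~\ref{limit} and~\eqref{shift} give
\[
\log M(r,f)=\log M(r,F)+\kappa\log n+o(1).
\]
As $4\log|p|=2\sigma^{-1}\log|q|$, the second assertion holds with
$\psi(x):=\Theta([e^x,\one])-\kappa\log(-2\log|p|)$. \qed

\section{Examples}\label{S7}
Throughout this section $q=p^2$, and $f$ is given by~\eqref{fy} with an exponential polynomial $y$, as in Remark~\ref{model}.

\begin{example}\label{ex1}
We show that the error term in~\eqref{main} is sharp. Let $k\ge2$ and $F(w):=\theta(w,p^k)^k$. Then $F(p^{-2k}w)=p^{-k^2}w^kF(w)$. Hence $F(w)=\sum p^{n^2}u(n)w^n$ with a sequence $u$ of period $k$, and $F$ has the form~\eqref{Ft} with $\lambda_j^k=1$. In particular $s\le|G|\le k$. The point $w_0:=-p^k$ is a zero of multiplicity $k$. So $h=k$ by Lemma~\ref{mult}, and $h=s$ if $p$ is real.

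First let $y(n):=u(n)+\delta^n$, where $0<\delta<1$ and $\theta(\delta w_0)\ne0$. As $n\to\infty$ through multiples of $k$,
\[
f_n(w)=F(w)+\delta^n\big(\theta(\delta w)+o(1)\big).
\]
Next let $y(n):=nu(n)+\beta^n$, where $\beta^k=1$ and $\theta(\beta w_0)\ne0$. For the same $n$,
\[
f_n(w)=F(w)+\frac1n\big(wF'(w)+\theta(\beta w)+o(1)\big).
\]
In both cases the $k$ zeros of $f_n$ near $w_0$ have distance $(C+o(1))\varepsilon_n^{1/k}$ from $w_0$, with $C>0$. For $k=1$ the same holds with $y(n)=1+\delta^n$ and $y(n)=n$.
\end{example}

\begin{example}\label{ex2}
For $q=-1/2$ we can have $s=2$ and $h=3$. By~\eqref{jacobi}, the function $e^{ix}\theta(-pe^{2ix})$ is a constant multiple of the odd function
\[
S(x):=\sin x\prod_{n=1}^\infty(1-2q^n\cos2x+q^{2n}),
\]
which is positive on $(0,\pi)$. We have $S'(\pi/2)=0$ and
\[
(\log S)''(\pi/2)=-1-8\sum_{n=1}^\infty\frac{q^n}{(1+q^n)^2}\ge-1+8\Big(2-\frac13\Big)>0 .
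\]
So the maximum of $S$ on $[0,\pi/2]$ is attained at an interior point $a$. The function $S(x+a)+S(x-a)$ is odd, and its derivative at $0$ is $2S'(a)=0$. Therefore
\[
F(w):=e^{ia}\theta(e^{2ia}w)+e^{-ia}\theta(e^{-2ia}w)
\]
has a triple zero at $-p$. It belongs to $y(n)=2\cos((2n+1)a)$.
\end{example}

\begin{example}\label{ex3}
Let $0\le l<k$, and let $\eta\in\T$ not be a root of unity. Put
\[
U_1(w):=\theta(w,p^k)^k,\qquad U_2(w):=\theta(w,p^k)^l\,\theta(\eta w,p^k)^{k-l}.
\]
As in Example~\ref{ex1}, these are linear combinations of functions $\theta(\lambda w)$, with $\lambda^k=1$ and $\lambda^k=\eta^{k-l}$ respectively. Let $f$ consist of the non-negative powers in $U_1+U_2$. Then $J=2$, and the common zeros of $U_1$ and $U_2$ are those of $\theta(w,p^k)^l$. So the proportion of zeros that follow geometric progressions is $L_0/L=l/k$.
\end{example}

\begin{example}\label{ex4}
Let $0<p<1$, let $\eta\in(0,1)$ be irrational, and put $y(n):=\cos\pi\eta n$. Then $f$ solves the equation of order two in~\cite[Example~1]{BH}. Here $L=1$ and $L_0=0$, so no sequence of zeros is asymptotic to a geometric progression. We compute the modulated progressions of Theorem~\ref{T4}.

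For real $x\neq0$ we have $F(x)=\re\theta(e^{i\pi\eta}x)$. Let $\phi(x)$ be a continuous argument of $\theta(e^{i\pi\eta}x)$ for $x>0$. Adding up the arguments of the factors in~\eqref{jacobi}, we find that $\phi'>0$ and $\phi(x/q)=\phi(x)+\pi\eta$. So the positive zeros of $F$ are simple, and they are the points $\phi^{-1}(\pi n+\pi/2)$. The negative axis is treated in the same way, with $1-\eta$ in place of $\eta$. The real zeros of $F$ thus form two sequences
\[
A_+(n)\,q^{-n/\eta}\qquad\text{and}\qquad-A_-(n)\,q^{-n/(1-\eta)},
\]
where $A_+$ and $A_-$ are positive and continuous, with periods $\eta$ and $1-\eta$.

These sequences have densities $\eta$ and $1-\eta$ among the $w_n$, so the non-real zeros have density zero. If there were a non-real zero $w$, then by~\eqref{shift} there would be one near $q^{-n}w$ whenever $\omega^n$ is close to $\one$. This happens for a set of $n$ of positive density. Hence all zeros of $F$ are real, and the zeros of $f$ are asymptotic to the two sequences above.
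\end{example}

\end{document}
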